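\documentclass[11pt]{article}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{itheorem}{Theorem}
\renewcommand{\theitheorem}{\Alph{itheorem}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\pp}{\mathbb P^1}
\newcommand{\Ht}{\operatorname{Ht}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\begin{center}
{\Large\bf Spin Hamiltonians and the arithmetic\\ of the asymmetric top}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
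\end{center}
\bigskip

{\small
\begin{quote}
\noindent{\em Abstract.}
We determine which polynomial Hamiltonians on the sphere can be quantized so that the energy levels have bounded degree over the field of coefficients: they are exactly those with an axis of rotational symmetry. For any other Hamiltonian, and any choice of lower order terms, the proportion of levels of degree at most $D$ tends to zero as the spin grows. This applies to every asymmetric top, and hence to the Lam\'e equation with real branch points and to the Laplacian of every homogeneous three-sphere which is not a Berger sphere. The proof combines the Bohr--Sommerfeld condition with the Bombieri--Pila method. Its geometric input is a converse to the theorem of Archimedes on spherical zones.
\end{quote}
}

\section{Introduction}

The energy levels of a symmetric top are given by a quadratic polynomial in two quantum numbers. For an asymmetric top, one has to solve secular equations whose degree grows with the angular momentum. It has been accepted since the work of Kramers--Ittmann \cite{KI} and Wang \cite{W} in 1929 that there is no general formula for their roots. This leaves open whether, for some special moments of inertia, the secular equations might split into factors of bounded degree.

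We show that this never happens, and that factors of bounded degree account for a vanishing proportion of the levels. Our main result answers the same question for an arbitrary polynomial on the classical phase space of a spin.

\subsection{Spin Hamiltonians}
Let $V_N$ be the irreducible representation of $SU(2)$ of dimension $N+1$, with its self-adjoint spin operators $J_1,J_2,J_3$. Put $h=1/N$ and $X_i=2hJ_i$. For a commutative polynomial $g$ in three variables, let $\Sym g(X)$ be the operator obtained by substituting the $X_i$ and averaging each monomial over all orderings.

Fix a finitely generated field $K\subset\R$. A {\bf spin Hamiltonian} over $K$ is a sequence of self-adjoint operators
\[
H_N=\sum_{l=0}^r h^l\,\Sym f_l(X)\ \in\ \operatorname{End}V_N,\qquad f_l\in K[x_1,x_2,x_3].
\]
Its {\bf symbol} $f$ is the restriction of $f_0$ to the unit sphere $S^2$. We call $f$ {\bf axial} if it is invariant under all rotations about some axis. In particular, constants are axial.

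\subsection{Degrees of eigenvalues}
The characteristic polynomial of $H_N$ has coefficients in $K$, so every eigenvalue has a degree over $K$. Eigenvalues are counted with multiplicity.

\begin{itheorem}\label{th:A}
Let $f$ be a real polynomial function on $S^2$, and fix $D\ge1$.
\begin{enumerate}
\item If $f$ is not axial, then for every spin Hamiltonian over $K$ with symbol $f$, the number of eigenvalues of $H_N$ of degree at most $D$ over $K$ is $o(N)$.
\item If moreover $K$ is a number field, then a compact interval free of critical values of $f$ contains only $O(N^\ep)$ such eigenvalues, for every $\ep>0$.
\item If $f$ is axial, then it is the symbol of a spin Hamiltonian whose eigenvalues, for all $N$, lie in one finitely generated field.
\end{enumerate}
\end{itheorem}

Item (3) is immediate: if $f=g(n\cdot x)$ with $|n|=1$, then $g(n\cdot X)$ has eigenvalues $g(2l/N-1)$ for $0\le l\le N$. Item (1) will be deduced from (2), which is proved in three steps. First we show that an eigenvalue and its quantum number lie extremely close to an analytic curve, which to leading order is the graph of the area enclosed by a level curve of $f$. Next we prove that this area is a transcendental function of the level unless $f$ is axial (Theorem \ref{th:area}). Finally we bound the number of algebraic points near such a curve.

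For tops we can say more.

\begin{itheorem}\label{th:B}
Let $a,b,c$ be distinct real numbers, let $K=\Q(a,b,c)$, and let $T=aJ_1^2+bJ_2^2+cJ_3^2$.
\begin{enumerate}
\item For every $D$, only $o(N)$ eigenvalues of $T$ on $V_N$ have degree at most $D$ over $K$.
\item If $D(j)=o\big(\sqrt{j/\log j}\,\big)$ for integers $j\to\infty$, then at least $(1-o(1))j$ of the $2j+1$ eigenvalues of $T$ on $V_{2j}$ have degree greater than $D(j)$ over $K$.
\end{enumerate}
\end{itheorem}

These results have two limitations. We do not prove that the secular equations are irreducible, or that they are unsolvable by radicals. Also, Theorem \ref{th:A} classifies symbols. It does not decide what happens when an axial symbol is accompanied by lower order terms which break the symmetry.

\subsection{Motivation and relation to other work}
By \cite{KI}, the levels of a top of integer spin are the accessory parameters of Lam\'e functions. The closest earlier result that we know is due to Eremenko--Gabrielov--Mondello--Panov \cite{EGMP}, who determine the irreducible components of the Lam\'e spectral curves as the modulus varies. Through Hilbert's irreducibility theorem, results of that kind control one spin at a time, outside an exceptional set of parameters which depends on the spin. They do not control a given top with rational moments of inertia as the spin grows. Theorem \ref{th:B} has no exceptional parameters. We are not aware of an earlier result of this kind for tops or for general spin Hamiltonians.

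The same operators occur in spectral geometry as the Laplacians of left-invariant metrics on $SU(2)$. The spectrum is explicit for Berger metrics, and Lauret \cite{La} found the first eigenvalue in general. Corollary \ref{co:laplace} shows that algebraic formulas of bounded degree can cover only a set of eigenvalues of density zero.

Our proof draws on several known methods. Bohr--Sommerfeld conditions to all orders for Toeplitz operators are due to Charles \cite{Ch}. We need only their necessity, and we give a direct proof which allows disconnected level sets. The counting method goes back to Bombieri--Pila \cite{BP} and was extended to points of bounded degree by Pila \cite{P}. We use auxiliary polynomials found by the pigeonhole principle, as in Wilkie \cite{Wi}; points lying close to a transcendental set were counted by Habegger \cite{H}. The use of monodromy to prove that an area is transcendental belongs to the circle of ideas around Newton's lemma on ovals \cite{AV}. Finally, the doublets used in Theorem \ref{th:B}(2) are well known in molecular spectroscopy \cite{W,HP}.

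\section{Spin Hamiltonians as differential operators}

\subsection{Notation}\label{se:notation}
We realize $V_N$ as the polynomials of degree at most $N$ in $z$. With $\partial=\partial/\partial z$ and $X_\pm=X_1\pm iX_2$, we have
\[
X_3=2z\,h\partial-1,\qquad X_+=2z-2z^2\,h\partial,\qquad X_-=2h\partial .
\]
The {\bf principal symbol} of an operator $\sum_l q_l(z,h)(h\partial)^l$ is $\sum_l q_l(z,0)p^l$. The principal symbols
\[
x_3=2zp-1,\qquad x_+=2z(1-zp),\qquad x_-=2p
\]
define a chart on the complex quadric $Y=\{x\in\C^3: x_1^2+x_2^2+x_3^2=1\}$. We regard $f$ as a function on $Y$, and write $\sigma(z,p)$ for its expression in this chart. Thus $\sigma$ is the principal symbol of $H_N$.

Let $\varphi(z)=\log(1+|z|^2)$. In our chart the real sphere is given by $p=\partial\varphi(z)$, and $z$ is a stereographic coordinate on it. We write $f(z)=\sigma(z,\partial\varphi(z))$. For a holomorphic function $u$, put
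\[
|u|_h(z)=|u(z)|\,e^{-\varphi(z)/2h}.
\]
For $P\in V_N$, the function $|P|_h$ extends continuously to $S^2$, and its formation commutes with the action of $SU(2)$.

We write $\Ht$ for the absolute multiplicative Weil height. {\bf Liouville's inequality} says that a nonzero algebraic number $\alpha$ of degree at most $D$ satisfies $|\alpha|\ge\Ht(\alpha)^{-D}$. In particular, if $\alpha\ne\beta$ have degree at most $D$ and height at most $N^\kappa$, then
\begin{equation}\label{eq:separation}
|\alpha-\beta|\ge(2N^{2\kappa})^{-D^2}.
\end{equation}

\subsection{Distribution and heights of eigenvalues}
We begin with some standard facts.

\begin{lemma}\label{le:basic}
Suppose that the symbol $f$ is not constant.
\begin{enumerate}
\item For large $N$, the multiplicities of the eigenvalues of $H_N$ are bounded.
\item For every $E_0\in\R$ and $\eta>0$, some neighborhood of $E_0$ contains at most $\eta N$ eigenvalues of $H_N$ for all large $N$.
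\item If $K$ is a number field, there is an integer $\kappa$ such that all eigenvalues of $H_N$ have height at most $N^\kappa$ for large $N$.
\end{enumerate}
\end{lemma}
\begin{proof}
For large $N$, the differential operator $H_N-E$ is nonzero for every $E$ and has bounded order. This gives (1).

The $X_i$ have norm $1$, their commutators are $O(h)$, and $\sum X_i^2=1+2h$. Hence any limit of the normalized traces is a normalized $SO(3)$-invariant functional on the polynomial functions on $S^2$, and so is the average over $S^2$. By the method of moments, the distribution of eigenvalues converges to the distribution of values of $f$. The latter has no atoms, which gives (2).

In the basis $z^l$, the matrices of the $X_i$ have entries in $N^{-1}\Z[i]$ and bounded absolute row sums. So there are fixed positive integers $q,d$ such that $qN^dE$ is an algebraic integer for each eigenvalue $E$, and all conjugates of $E$ are bounded independently of $N$. This gives (3).
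\end{proof}

The next lemma lets us assume that the coefficients are algebraic.

\begin{lemma}\label{le:specialize}
Let $H$ be a spin Hamiltonian over $K$. By changing its nonzero coefficients arbitrarily little, one can obtain a spin Hamiltonian $H'$ with real algebraic coefficients and an integer $e$ with the following property. For all $N$ and $D$, the number of eigenvalues of $H_N$ of degree at most $D$ over $K$ is at most the number of eigenvalues of $H'_N$ of degree at most $eD$ over $\Q$.
\end{lemma}
\begin{proof}
Choose a finitely generated $\Q$-algebra $R\subset K$ with fraction field $K$ which contains the coefficients. Since the real algebraic numbers form a real closed field, there is a homomorphism $R\to\R\cap\overline\Q$ which is as close as we wish to the inclusion on a given finite set. Apply it to the coefficients to obtain $H'$.

The integral closure $\widetilde R$ of $R$ in $K$ is finite over $R$. So the homomorphism extends to $\widetilde R$, with values in a number field of some degree $e$. The monic irreducible factors over $K$ of the characteristic polynomial of $H_N$ have coefficients in $\widetilde R$. Their images give a factorization of the characteristic polynomial of $H'_N$ into factors of the same degrees.
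\end{proof}

Among polynomials of bounded degree the axial ones form a closed set, because the set of axes is compact. Thus a symbol which is not axial remains so under this operation.

\subsection{The quantization condition}
The analysis rests on one estimate.

\begin{lemma}\label{le:cauchy}
Let $Q=\sum_l q_l(z,h)(h\partial)^l$ have coefficients holomorphic on an open set $A\subset\C$ and polynomial in $h$, and let $q(z,p)$ be its principal symbol. For $z$ in a compact subset of $A$, small $h$, and $u$ holomorphic on $A$, we have
\[
\big|Qu-q(z,\partial\varphi(z))\,u\big|_h(z)\le Ch^{1/2}\sup_{|\zeta-z|\le h^{1/2}}|u|_h(\zeta).
\]
The constant is locally uniform in any additional parameters on which $Q$ depends holomorphically.
\end{lemma}
\begin{proof}
Put $g(\zeta)=u(\zeta)\exp\big(-\partial\varphi(z)(\zeta-z)/h-\varphi(z)/2h\big)$. Taylor's formula for $\varphi$ gives $|g|\le C|u|_h$ on the disc in question. By Cauchy's inequalities, $|h^lg^{(l)}(z)|$ is at most $Ch^{l/2}$ times the supremum. Now express $(h\partial)^lu$ through $g$ by the Leibniz rule.
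\end{proof}

Let $H_NP=EP$, with $P$ normalized so that the maximum of $|P|_h$ is $1$. Let $m\in S^2$ be a point where the maximum is attained. Applying the lemma at $m$, in whichever of the charts $z$ and $-1/z$ has $m$ in its closed unit disc, we get
\begin{equation}\label{eq:localize}
|E-f(m)|\le Ch^{1/2}.
\end{equation}

Now fix a regular value $E_0\in f(S^2)$. Its preimage in $S^2$ is a finite union of circles. After a rotation, which does not change the eigenvalues, we may assume that they avoid $z=\infty$. Let $\gamma$ be one of them. For small $\rho>0$, let $\Delta$ be the complex disc $|E-E_0|<\rho$, and let $A$ be the component of $\{z:|f(z)-E_0|<\rho\}$ containing $\gamma$. This is an annulus fibered by level circles $\gamma_E$, for $E\in\Delta\cap\R$.

We have $\bar\partial f=\sigma_p\,\bar\partial\partial\varphi$. Since $f$ is real and $df\neq0$ along $\gamma$, it follows that $\sigma_p(z,\partial\varphi(z))\ne0$ there. So for small $\rho$, the implicit function theorem gives a holomorphic function $a_0(z,E)$ on $A\times\Delta$ with
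\begin{equation}\label{eq:a0}
\sigma(z,a_0(z,E))=E,\qquad \sigma_p(z,a_0(z,E))\neq0,\qquad a_0(z,f(z))=\partial\varphi(z).
\end{equation}

If $S'=a=a_0+ha_1+\cdots$, then for $l\geq 1$ the coefficient of $h^l$ in $e^{-S/h}(H_N-E)e^{S/h}$ is $\sigma_p(z,a_0)a_l$ plus a differential polynomial in $a_0,\dots,a_{l-1}$. Requiring these coefficients to vanish determines holomorphic functions $a_l$ on $A\times\Delta$. Define
\[
I_l(E)=\frac1{2\pi i}\oint_\gamma a_l(z,E)\,dz,\qquad E\in\Delta.
\]
For real $E$ we may move the contour to $\gamma_E$. Then \eqref{eq:a0} and Stokes' theorem show that $I_0(E)$ is the fraction of the area of the sphere enclosed by $\gamma_E$. In particular $I_0$ is not constant.

\begin{proposition}\label{pr:BS}
Let $\rho$ be small and $N$ large. To every eigenvalue $E$ of $H_N$ with $|E-E_0|\le\rho/4$ one can attach a component $\gamma$ of $f^{-1}(E_0)\cap S^2$ such that, for each $M\ge1$,
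\[
\operatorname{dist}\Big(\sum_{l=0}^Mh^lI_l(E),\ h\Z\Big)\le C_Mh^{M+1}.
\]
The constant $C_M$ does not depend on $N$ or $E$.
\end{proposition}
\begin{proof}
Take $P$ and $m$ as above. By \eqref{eq:localize}, for some $\gamma$ the point $m$ lies in the compact annulus $A_0=\{z\in A:|f(z)-E_0|\le\rho/2\}$. Put $a=\sum_{l\le M}h^la_l$. Division on the right by $h\partial-a$ gives
\[
H_N-E=Q\circ(h\partial-a)+h^{M+1}r,
\]
where the function $r$ and the coefficients of $Q$ are holomorphic on $A\times\Delta$ and polynomial in $h$. The principal symbol of $Q$ is $(\sigma(z,p)-E)/(p-a_0(z,E))$, which does not depend on $M$. Its value at $p=\partial\varphi(z)$ is $\sigma_p\neq0$ when $z\in\gamma$ and $E=E_0$. So for small $\rho$, its value at $p=\partial\varphi(z)$ is bounded away from zero on $A\times\Delta$.

Let $u=hP'-aP$, so that $Qu=-h^{M+1}rP$. Choose compact sets $A_0\subset A_1\subset\dots\subset A_{2M+2}$ in $A$, each contained in the interior of the next. Lemma \ref{le:cauchy} shows that $|u|_h$ is bounded on the last of them, and that
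\[
\sup_{A_l}|u|_h\le Ch^{M+1}+Ch^{1/2}\sup_{A_{l+1}}|u|_h .
\]
Therefore
\begin{equation}\label{eq:usmall}
|u|_h=O(h^{M+1})\quad\text{on }A_0.
\end{equation}

Since $m$ is a maximum of $|P|_h$, we have $hP'(m)=\partial\varphi(m)P(m)$. So \eqref{eq:usmall} gives $a_0(m,E)=\partial\varphi(m)+O(h)$, and applying $\sigma$ gives $E=f(m)+O(h)$. By \eqref{eq:a0}, it follows that $a=\partial\varphi+O(h)$ along the whole circle $\gamma_{f(m)}$. Hence the integral $S(z)=\int_m^za\,dz$, taken along one turn of this circle, satisfies
\[
\operatorname{Re}S(z)=\tfrac12\big(\varphi(z)-\varphi(m)\big)+O(h).
\]
Together with \eqref{eq:usmall}, this shows that $(Pe^{-S/h})'=h^{-1}ue^{-S/h}$ is $O(h^M|P(m)|)$ on the circle. Integrating once around, we obtain
\[
\exp\Big(-\frac1h\oint a\,dz\Big)=1+O(h^M),
\]
and the proposition follows on taking logarithms.
\end{proof}

\section{Transcendence of the area}

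Archimedes showed that the area of a spherical cap is a linear function of its height. So $I_0$ is an algebraic function whenever $f$ is axial. In this section we prove the converse, with no assumption on the critical points of $f$.

\begin{theorem}\label{th:area}
Let $f$ be a real polynomial function on $S^2$ which is not axial. For every regular value $E_0$ and every component $\gamma$ of its preimage, the function $I_0(E)$ is transcendental over $\C(E)$.
\end{theorem}

\subsection{Volumes of complex sublevel sets}
The substitution $p=1/(z-w)$ identifies $Y$ with the complement of the diagonal in $\pp\times\pp$:
\[
x_3=\frac{z+w}{z-w},\qquad x_+=\frac{-2zw}{z-w},\qquad x_-=\frac{2}{z-w}.
\]
Complex conjugation on $Y$ becomes $\tau(z,w)=(-1/\bar w,-1/\bar z)$. On the diagonal this is the antipodal map, which has no fixed points. The form
\[
\omega=dp\wedge dz=\frac{dw\wedge dz}{(z-w)^2}
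\]
is holomorphic, nowhere zero and rotation invariant on $Y$. It is not exact, since its integral over $S^2$ is nonzero. Let $\vol$ be the measure $|\omega\wedge\bar\omega|$.

Let $k$ be the order of the pole of $f$ along the diagonal. Then $f=F(z,w)/(z-w)^k$, where $F$ has degree at most $k$ in each variable and is not divisible by $z-w$. A real function with $k\le1$ is affine linear in $x$, and therefore axial. So we have $k\ge2$.

\begin{lemma}\label{le:volume}
As $R\to\infty$, we have $\vol\{x\in Y:|f(x)|\le R\}=O(R^{2/k}\log R)$.
\end{lemma}
\begin{proof}
By compactness it suffices to work near one point of the diagonal, and we may rotate this point to $(0,0)$. We use the coordinates $z$ and $t=z-w$, in which $\vol$ has density proportional to $|t|^{-4}$.

The divisor $F=0$ is invariant under $\tau$ and has intersection number $2k$ with the diagonal. Its local intersection numbers at $(0,0)$ and $(\infty,\infty)$ are equal, so their common value $\mu$ is at most $k$. By Weierstrass preparation, $F$ is a unit times $\prod_{i=1}^\mu(z-r_i(t))$ in a small bidisc, where the $r_i$ are Puiseux series vanishing at $t=0$.

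For fixed $t$, let $s(t)$ be the area of the set of $z$ in this bidisc with $|f|\le R$. On this set $\prod|z-r_i(t)|\le CR|t|^k$. If $\mu>0$, the set is therefore covered by $\mu$ discs of radius $(CR|t|^k)^{1/\mu}$. If $\mu=0$, it is empty unless $CR|t|^k\ge1$. As $s(t)$ is also bounded, in both cases
\begin{equation}\label{eq:slice}
s(t)\le C(R|t|^k)^{2/l}\qquad\text{for }\max(\mu,1)\le l\le k.
\end{equation}

We claim that there is also $\delta>0$ such that, for $R\geq1$,
\begin{equation}\label{eq:slice2}
s(t)\le CR^2|t|^{2+\delta}.
\end{equation}
If $\mu<k$, take $l=k-1$ in \eqref{eq:slice}. Suppose that $\mu=k$. If all the $r_i$ were $O(t)$, then $F$ would have multiplicity $k$ at $(0,0)$, and by symmetry also at $(\infty,\infty)$. Every monomial of $F$ would then have total degree both at least $k$ and at most $k$. Thus $f$ would be invariant under $(z,w)\mapsto(e^{i\theta}z,e^{i\theta}w)$, that is, axial.

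So some root has order $\nu$ with $0<\nu<1$. As $\nu$ is not an integer, a conjugate root differs from it by at least a constant times $|t|^\nu$. For every $z$, one of the two corresponding factors $|z-r_i|$ is then at least a constant times $|t|^\nu$. On our set, the product of the remaining $k-1$ factors is at most $CR|t|^{k-\nu}$. This gives $s(t)\le C(R|t|^{k-\nu})^{2/(k-1)}$, which proves \eqref{eq:slice2}.

Finally we integrate $s(t)|t|^{-4}$ over a disc in $t$. On $|t|\ge R^{-2/\delta}$, use \eqref{eq:slice} with $l=k$ to get $O(R^{2/k}\log R)$. On the rest, use \eqref{eq:slice2} to get $O(1)$.
\end{proof}

\begin{corollary}\label{co:constant}
Let $\psi$ be holomorphic on the complement of finitely many fibers of $f$ in $Y$. If
\[
\int_{|f|\le R}|\psi|^2\,d\vol\le\vol\{|f|\le R\}\qquad\text{for all }R,
\]
then $\psi$ is constant.
\end{corollary}
\begin{proof}
Being locally square integrable, $\psi$ extends holomorphically to $Y$. Since $|f(x)|\le C\|x\|^k$, the integral of $|\psi|^2$ over $\|x\|\le r$ is $O(r^2\log r)$. The same bound holds for each $SO(3)$-isotypic component of $\psi$, because the domain and the measure are invariant. Such a component agrees on $S^2$, and hence on $Y$, with a harmonic polynomial. A nonconstant polynomial function on $Y$ has a pole along the diagonal, where $\|x\|$ is comparable to $|t|^{-1}$. So the integral of its squared modulus grows at least like $r^4$. Thus only the constant component can be nonzero.
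\end{proof}

\subsection{Periods with finite monodromy}
We use two results of Deligne \cite[Th\'eor\`emes 4.2.6 and 4.1.1]{De}. Let $\mathcal C\to U$ be a smooth projective morphism to a smooth connected complex algebraic curve, with fiber $C$.
\begin{itemize}
\item The monodromy representation on $H^1(C,\C)$ is semisimple.
\item If $Z$ is a smooth projective compactification of $\mathcal C$, then the monodromy invariants in $H^1(C,\C)$ are the image of $H^1(Z,\C)$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{th:area}]
Choose a smooth projective surface $\overline Y\supset Y$ on which $f$ extends to a morphism to $\pp$. Let $U\subset\C$ be a cofinite set over which this morphism is smooth and no fiber contains a component of $\overline Y\smallsetminus Y$. For $E\in U$, let $C_E$ be the fiber, which may be disconnected. Let $\eta_E$ be the form on it defined by $\omega=df\wedge\eta$. We give $1$-forms of type $(1,0)$ on $C_E$ the inner product $\langle\alpha,\beta\rangle=i\int\alpha\wedge\bar\beta$.

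By Fubini's theorem, the pushforward of $\vol$ under $f$ is a constant times $\|\eta_E\|^2$ times Lebesgue measure. So Lemma \ref{le:volume} shows that
\begin{equation}\label{eq:L2}
\|\eta_E\|^2\text{ is integrable over every bounded subset of }\C.
\end{equation}
In particular $\eta_E$ has no poles for almost every $E$. Hence $\omega$ has no poles over $U$, and every $\eta_E$ is holomorphic on $C_E$.

The curve $\{(z,a_0(z,E)):z\in\gamma\}$ is a cycle on $C_E$, and along it $\eta_E=\partial_Ea_0\,dz$. Thus there is a flat section $\xi$ of $H^1(C_E,\C)$, defined near a point of $\Delta\cap U$, with
\[
I_0'(E)=\int_{C_E}\eta_E\wedge\xi .
\]
Suppose from now on that $I_0$ is algebraic.

We first replace $\xi$ by a class with finite monodromy. Write $H^1(C_E,\C)=\mathbb V_0\oplus\mathbb V_1$, where $\mathbb V_0$ consists of the vectors with finite orbit and $\mathbb V_1$ is an invariant complement. Write $\xi=\xi_0+\xi_1$ accordingly. The map sending a class $\zeta$ to the germ of $\int\eta_E\wedge\zeta$ intertwines monodromy with analytic continuation. By semisimplicity, the image of $\mathbb V_1$ contains no nonzero vector with finite orbit. The images of $\xi$ and $\xi_0$ have finite orbits, so the image of $\xi_1$ is zero. We may therefore assume that $\xi\in\mathbb V_0$.

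Let $B\to\pp$ be a connected finite cover, unramified over $U$, which trivializes $\mathbb V_0$. Let $Z$ be a resolution of $\overline Y\times_{\pp}B$ which is an isomorphism over $U$. Then $\mathbb V_0$ is the image of $H^1(Z,\C)$. By Hodge decomposition, $\mathbb V_0\cap H^{1,0}(C_E)$ is the image of $H^0(Z,\Omega^1)$ at every point of $B$ over $U$. So these subspaces form a local system on $U$, with a flat positive definite inner product. Only the $(0,1)$ part of $\xi$ pairs with $\eta_E$, and therefore
\[
I_0'(E)=\langle\eta_E,\alpha\rangle
\]
for a flat section $\alpha$ of this local system.

Let $\mathbb W$ be the local system spanned by the monodromy translates of $\alpha$. Choose holomorphic $1$-forms $\alpha_1,\dots,\alpha_n$ on $Z$ which restrict to a flat orthonormal basis of $\mathbb W$. Each $\langle\eta_E,\alpha_l\rangle$ is a linear combination of analytic continuations of $I_0'$. It is therefore the derivative of an algebraic function $G_l(E)$. After enlarging $B$ and pulling back the $\alpha_l$, we may assume that the $G_l$ are rational functions on $B$. Since $|G_l'|\le\|\eta_E\|$, it follows from \eqref{eq:L2} that the $G_l$ have no poles over $\C$.

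The orthogonal projection of $\eta_E$ to $\mathbb W_E$ is
\[
\eta'_E=\sum_lG_l'(E)\,\alpha_l|_{C_E}.
\]
It is single valued and holomorphic in $E\in U$. It is not identically zero, because $I_0$ is not constant. As $\eta_E$ has no zeros on $C_E\cap Y$, the ratio $\psi=\eta'/\eta$ is a holomorphic function on $Y\cap f^{-1}(U)$. The inequality $\|\eta'_E\|\le\|\eta_E\|$ shows that $\psi$ satisfies the hypothesis of Corollary \ref{co:constant}. So $\psi$ is a nonzero constant.

Let $\pi\colon Z\to\overline Y$ be the projection. Holomorphic $1$-forms on $Z$ are closed, so on $\pi^{-1}(Y)$ we obtain
\[
\psi\,\pi^*\omega=\sum_ldG_l\wedge\alpha_l=d\Big(\sum_lG_l\,\alpha_l\Big).
\]
The map $\pi^{-1}(Y)\to Y$ is a proper map of complex surfaces of positive degree, so pullback by it is injective on complex cohomology. Hence $\omega$ is exact on $Y$, which is a contradiction.
\end{proof}

\begin{remark}
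The last step uses that the sphere has nonzero total area. In the plane, the area enclosed by $p^2+q^4=E$ is a constant times $E^{3/4}$, so the corresponding statement fails there.
\end{remark}

\section{Degrees of eigenvalues}

\subsection{Algebraic points near a transcendental curve}
We need a bound of Bombieri--Pila type for a curve which is given only by an asymptotic expansion.

\begin{proposition}\label{pr:count}
Let $I_0,I_1,\dots$ be holomorphic on a disc $\Delta$, with $I_0$ transcendental over $\C(E)$. Fix a compact interval $\Lambda\subset\Delta\cap\R$ and positive integers $D,\kappa$. For each $N$, let $S_N\subset\Lambda$ be a set of algebraic numbers of degree at most $D$ and height at most $N^\kappa$. Suppose that for every $M\ge1$ there is $C_M$ with
\[
\operatorname{dist}\Big(\sum_{l=0}^MN^{-l}I_l(E),\ N^{-1}\Z\Big)\le C_MN^{-M-1}\qquad\text{for all }E\in S_N.
\]
Then $|S_N|=O(N^\ep)$ for every $\ep>0$.
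\end{proposition}
\begin{proof}
We first choose parameters. For a positive integer $n$, put
\[
b=(\kappa+4)nD,\qquad t=\lceil(b+n+1)/\ep\rceil .
\]
Both are $O(n)$, so we can fix $n$ with $n^3>2t(n+b+2)$. The functions $E^iI_0(E)^{i'}$ with $0\le i,i'<n$ are linearly independent, so their Wronskian has finitely many zeros on $\Lambda$. Hence there is $L$ such that no nontrivial linear combination of them vanishes to order $L$ at a point of $\Lambda$. By \eqref{eq:separation}, there is $c$ such that distinct points of $S_N$ are at least $N^{-c}$ apart. Fix $M\ge\max(n+b,cL)$, and put $G=\sum_{l\le M}N^{-l}I_l$. Implied constants below may depend on all of these choices.

Cover $\Lambda$ by $O(N^\ep)$ subintervals of length at most $N^{-\ep}$. It suffices to show that for large $N$ each contains fewer than $L$ points of $S_N$. Fix one such subinterval.

There are at least $N^{n^3}$ polynomials $\Phi(E,y)$ of degree less than $n$ in each variable with integer coefficients in $[0,N^n]$. For each of them, the first $t$ Taylor coefficients of $\Phi(E,G(E))$ at the center of the subinterval are $O(N^n)$. Divide their range in $\C^t$ into cubes of side $N^{-b-1}$. There are $O(N^{2t(n+b+1)})$ cubes, so two polynomials fall in the same one. Their difference is a nonzero integer polynomial $\Phi$ whose largest coefficient has absolute value $\|\Phi\|\le N^n$. By Taylor's formula,
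\[
\Phi(E,G(E))=O(N^{-b-1})+O(N^{n-\ep t})=O(N^{-b-1})
\]
on the subinterval.

Let $E\in S_N$ lie in the subinterval, and let $y\in N^{-1}\Z$ be nearest to $G(E)$. Then
\begin{equation}\label{eq:close}
\Phi(E,y)-\Phi(E,G(E))=O(\|\Phi\|N^{-M-1}),
\end{equation}
and so $\Phi(E,y)=O(N^{-b-1})$. For large $N$ we have $\Ht(y)\le N^2$, and
\[
\Ht(\Phi(E,y))\le n^2\|\Phi\|\Ht(E)^n\Ht(y)^n\le N^{(\kappa+4)n}.
\]
Liouville's inequality forces $\Phi(E,y)=0$. By \eqref{eq:close}, the function
\[
\theta_N(E)=\Phi(E,G(E))/\|\Phi\|
\]
is therefore $O(N^{-M-1})$ at every point of $S_N$ in the subinterval.

Suppose that for infinitely many $N$ some subinterval contains $L$ such points. The divided differences of $\theta_N$ at these points, of orders $0,\dots,L-1$, are $O(N^{-M-1+cL})$ and thus tend to zero. Pass to a subsequence along which the subintervals shrink to a point $E_*$ and $\Phi/\|\Phi\|$ converges to a polynomial $\Phi_*\neq0$. Then $\theta_N$ converges locally uniformly on $\Delta$ to $\Phi_*(E,I_0(E))$. This function must vanish to order $L$ at $E_*$, contrary to the choice of $L$.
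\end{proof}

\subsection{General spin Hamiltonians}

\begin{proof}[Proof of Theorem \ref{th:A}]
We begin with (2). By compactness it suffices to treat a neighborhood of one point $E_0$ of the interval. If $E_0\notin f(S^2)$, then by \eqref{eq:localize} some neighborhood contains no eigenvalues for large $N$. Otherwise, Proposition \ref{pr:BS} distributes the eigenvalues near $E_0$ among finitely many circles $\gamma$. For each $\gamma$, let $S_N$ be the set of those attached to $\gamma$ which have degree at most $D$ over $K$. They have degree at most $D[K:\Q]$ over $\Q$. By Lemma \ref{le:basic}(3) and Theorem \ref{th:area}, Proposition \ref{pr:count} applies and gives $|S_N|=O(N^\ep)$. Multiplicities are bounded by Lemma \ref{le:basic}(1).

For (1), Lemma \ref{le:specialize} allows us to assume that $K$ is a number field. The spectra of the $H_N$ lie in a fixed compact interval, and $f$ has finitely many critical values. Given $\eta>0$, Lemma \ref{le:basic}(2) provides an open neighborhood of these values which contains at most $\eta N$ eigenvalues for large $N$. Outside it, (2) applies. Since $\eta$ is arbitrary, (1) follows. Item (3) was proved in the introduction.
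\end{proof}

One consequence is that the quantum motion has no exact revivals.

\begin{corollary}
If $f$ is not axial, then for all sufficiently large $N$ there is no real $t\ne0$ for which $e^{itH_N}$ is a scalar.
\end{corollary}
\begin{proof}
Suppose that there is such a $t$, and let $\bar E\in K$ be the mean of the eigenvalues. Every eigenvalue lies in $\bar E+\Q\cdot2\pi/t$. For large $N$ their variance is a nonzero element of $K$, so $(2\pi/t)^2\in K$. Then all eigenvalues have degree at most $2$ over $K$, contradicting Theorem \ref{th:A}.
\end{proof}

\subsection{The asymmetric top}

\begin{proof}[Proof of Theorem \ref{th:B}]
The operator $4h^2T$ is a spin Hamiltonian with symbol $ax_1^2+bx_2^2+cx_3^2$, which is not axial. This gives (1).

For (2) we may assume that $a<b<c$, and by Lemma \ref{le:specialize} that they are algebraic. Call an eigenvalue on $V_{2j}$ {\bf low} if its degree is at most $D(j)$, and {\bf high} otherwise. By \eqref{eq:separation} and Lemma \ref{le:basic}(3), two distinct low eigenvalues are at least $e^{-o(j)}$ apart.

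In the standard orthonormal eigenbasis $e_m$ of $J_3$, with $-j\le m\le j$, we have $Te_m=d_me_m+t_me_{m+2}+t_{m-2}e_{m-2}$, where
\begin{align*}
d_m&=\tfrac{a+b}{2}\big(j(j+1)-m^2\big)+cm^2,\\
t_m&=\tfrac{a-b}{4}\sqrt{(j-m)(j-m-1)(j+m+1)(j+m+2)} .
\end{align*}
Thus $T$ splits into two blocks according to the parity of $m$. Each block is tridiagonal with nonzero off-diagonal entries, so it has simple spectrum. Each also commutes with $e_m\mapsto e_{-m}$.

Fix $\eta>0$, and let $v=\sum v_me_m$ be a unit eigenvector in one block, with eigenvalue $E\ge(b+\eta)j^2$. There is $\theta>0$ such that for large $j$ and $|m|\le\theta j$,
\[
E-d_m\ge\tfrac12(b-a+\eta)j^2,\qquad |t_m|+|t_{m-2}|\le\tfrac12(b-a)(j+1)^2 .
\]
In this range the eigenvalue equation gives $|v_m|\le\lambda\max(|v_{m-2}|,|v_{m+2}|)$ with a fixed $\lambda<1$. By iteration, $v_m$ is exponentially small in $j$ for $|m|\le2$.

Now let $v'=\sum\operatorname{sgn}(m)v_me_m$. It lies in the same block and has norm $1-o(1)$. It is orthogonal to $v$, since $|v_{-m}|=|v_m|$. The vector $(T-E)v'$ involves only the $v_m$ with $|m|\le2$, so it is exponentially small. Hence the block has another eigenvalue $E'$ with
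\[
0<|E-E'|\le e^{-\delta j},
\]
where $\delta>0$ depends only on $a,b,c,\eta$.

If $E$ is low, the separation of low eigenvalues shows that $E'$ is high, and that no other low eigenvalue of this block has the same partner $E'$. The same argument for $-T$, with $J_1$ in place of $J_3$, treats $E\le(b-\eta)j^2$. So the number of low eigenvalues exceeds the number of high ones by at most the number of eigenvalues within $\eta j^2$ of $bj^2$. By Lemma \ref{le:basic}(2), this last number is an arbitrarily small proportion of $2j+1$ when $\eta$ is small.
\end{proof}

\begin{example}
Let $\wp$ be a Weierstrass function with real branch values $e_1,e_2,e_3$, and let $j$ be a positive integer. By \cite{KI}, the $2j+1$ values of $B$ for which
\[
y''=\big(j(j+1)\wp+B\big)y
\]
has a Lam\'e function as a solution are the eigenvalues of $-\sum e_iJ_i^2$ on $V_{2j}$. So Theorem \ref{th:B} applies to them, with $K=\Q(e_1,e_2,e_3)$. The words ``only $o(N)$'' cannot be replaced by ``no''. Indeed, when $(e_1,e_2,e_3)=(1,0,-1)$ the spectrum is symmetric under $B\mapsto-B$, and so contains $0$ for every $j$.
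\end{example}

Finally, the Laplacian of a left-invariant metric on $SU(2)$ is $aJ_1^2+bJ_2^2+cJ_3^2$ in a suitable basis, with $a,b,c>0$. We call the metric a {\bf Berger metric} if at least two of these numbers coincide.

\begin{corollary}\label{co:laplace}
For a left-invariant metric on $SU(2)$, with $K=\Q(a,b,c)$, the following are equivalent.
\begin{enumerate}
\item It is a Berger metric.
\item All Laplace eigenvalues lie in $K$.
\item For some $D$, the Laplace eigenvalues of degree at most $D$ over $K$ have positive upper density in the spectrum.
\end{enumerate}
\end{corollary}
\begin{proof}
If $a=b$, the eigenvalues are $aj(j+1)+(c-a)m^2$ with $j,m\in\frac12\Z$. So (1) implies (2), which clearly implies (3).

By the Peter--Weyl theorem, the spectrum is the union of the spectra of $T$ on the $V_N$, each taken $N+1$ times. The eigenvalues on $V_N$ are comparable to $N^2$, so the number of eigenvalues below $R^2$ is comparable to $R^3$. If $a,b,c$ are distinct, Theorem \ref{th:B}(1) shows that only $o(R^3)$ of them have degree at most $D$. Thus (3) implies (1).
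\end{proof}

\end{document}
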